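\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newenvironment{proof}{\noindent {\bf Proof:}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\runs}{\operatorname{runs}}
\newcommand{\dir}{\operatorname{dir}}

\title{A Tight Bound on the Free Space of a Convex Polygon\\
under Translation and Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free configuration space of a convex $k$-gon that translates and rotates among polygonal
obstacles with $n$ corners, in general position, has $O(k^2n^2)$ vertices. This closes the gap left in 1987 by
Leven and Sharir, who gave a lower bound of $\Omega(k^2n^2)$ and an upper bound of $O(kn\lambda_6(kn))$, where
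$\lambda_6$ is the superlinear extremal function of order-6 Davenport-Schinzel sequences. The proof records the contacts
of the polygon as a family of sequences and shows that these can be cheaply decomposed into $abab$-free parts.
\end{abstract}

\section{Introduction}

The {\em piano movers' problem} of Schwartz and Sharir \cite{SS83} asks whether a rigid body $B$ can be carried from
one placement to another without hitting a set of obstacles. In the plane a placement has three parameters, and the
collision-free placements form a three-dimensional set called the {\em free space}. Exact algorithms typically build some
representation of this set, so their cost depends on its complexity. The usual measure is the number of
vertices, that is, of free placements at which contacts with the obstacles use up all three degrees of freedom.

If $B$ is a $k$-gon and the obstacles are polygonal with $n$ corners then there are $O(kn)$ possible contacts and
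$O(k^3n^3)$ vertices. Leven and Sharir \cite{LS87} showed that there are far fewer when $B$ is convex. They proved that
the maximum number of vertices is
\[
\Omega(k^2n^2) \qquad\mbox{and}\qquad O(kn\,\lambda_6(kn)).
\]
Here $\lambda_6(N)=N\cdot 2^{\Theta(\alpha(N)^2)}$ is the maximum length of an order-6 Davenport-Schinzel sequence on $N$
symbols \cite{ASS89}, and $\alpha$ is the inverse-Ackermann function. This upper bound underlies the motion planning algorithms of
Kedem and Sharir \cite{KS90} and of Agarwal, Aronov, and Sharir \cite{AAS99}. It leaves open whether the
inverse-Ackermann factor belongs to the problem or only to the proof.

Neighboring problems point in both directions. At a fixed orientation the forbidden translations form a union of
pseudodiscs, which has linear complexity \cite{KLPS86}. However, de Berg, Everett, and Guibas \cite{BEG98} showed that a
union of $n$ moving polygonal pseudodiscs can change $\Omega(n^2\alpha(n))$ times. For a body translating in three
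dimensions the worst case is $\Theta(n^2\alpha(n))$ if the body is a triangle and $\Theta(n^2)$ if it is a box; see Nivasch \cite{Niv25}.

\paragraph{Our Contributions.}
We show that the free space of a convex $k$-gon has $O(k^2n^2)$ vertices, so the lower bound of Leven and Sharir is
tight. The hidden constant does not depend on the shape of $B$.

We write down, in order of orientation, which contacts accompany each given contact, and bound the lengths of these
sequences in two steps. First we show that the contacts at any one side or vertex of $B$ contribute a sequence of linear
length. This removes the superlinear dependence on $n$ but leaves a factor depending on $k$, which comes from merging $2k$
sequences. To remove that factor we let an obstacle corner slide along many sides of $B$ at once. Two contacts can
alternate in the pattern $abab$ on only a few of these sides, so the cost of destroying all such alternations is shared
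among many sequences. The second step applies to all but a small fraction of the pairs of contacts, and we repeat it at a
hierarchy of scales.

\paragraph{Related Work.}
When $B$ is a line segment the free space has complexity $O(n^2)$; see Sifrony and Sharir \cite{SiS87}. Chew and Kedem
\cite{CK93} studied the variant in which a convex $B$ may also be scaled, by counting the changes in the Delaunay triangulation of the
obstacles under the distance function of a rotating $B$. Eom, Lee, and Ahn \cite{ELA20} bounded the number of these
changes by $O(k^2n^2\lambda_4(k))$. Their result already gives a quadratic bound for our problem when $k$ is fixed, but it is supercubic in $k$.
Bae and Yoon \cite{BY20} obtained a tight quadratic bound for a square among points. For a nonconvex $B$ the free space can have cubic
complexity, although Halperin and Sharir \cite{HS96} showed that a single connected component of it can be computed in near-quadratic time.

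\paragraph{Organization.}
Section~\ref{sect:reduction} reduces the counting of vertices to a question about sequences.
Section~\ref{sect:notation} fixes notation and recalls two facts about alternations.
Sections~\ref{sect:short} and~\ref{sect:long} carry out the two steps described above, and
Section~\ref{sect:main} combines them.

\section{Free Placements and Sliding Contacts}\label{sect:reduction}

The {\em features} of the convex $k$-gon $B$ are its vertices and its sides, where a side does not include its endpoints. The
{\em obstacles} are $n$ points, called {\em corners}, and a set of {\em walls}. The walls are pairwise disjoint open segments that join
corners and contain no corner, so there are $O(n)$ of them. We hold $B$ still and move the obstacles. A {\em placement}
applies to them a counterclockwise rotation $R_\theta$ followed by a translation, and we call $\theta$ its {\em time}. A placement is {\em free} if no obstacle meets
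the interior of $B$.

There are $O(kn)$ {\em contacts}, of two kinds. A {\em corner contact} $(p,f)$ is {\em made} when the corner $p$ lies on the
side $f$. A {\em wall contact} $(e,v)$ consists of a wall $e$, with one of its two normals chosen, and a vertex $v$. It is made when $v$
lies on $e$ and the chosen normal is interior to the cone of outer normals of $B$ at $v$. From now on a wall always comes with a
chosen normal. A contact that is made has a {\em contact point} on $\partial B$, a {\em contact line} supporting $B$, and an outer {\em normal}.
These definitions apply whether or not the placement is free.

A placement is {\em irregular} if a corner coincides with a vertex of $B$ or a wall overlaps a side. The irregular placements lie on
$O(kn)$ curves. Along each curve, the placements at which a given obstacle meets a given feature form $O(1)$ intervals, and
any vertex of the free space on the curve is an endpoint of such an interval. Thus there are $O(k^2n^2)$ irregular vertices.

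At a free regular placement the obstacles meet $B$ only at contact points. Near it the free space is described by one inequality per
contact, saying that the signed distance between a point and a line is nonnegative. A {\em simple vertex} is a free regular
placement with exactly three contacts, whose signed distances have linearly independent gradients. In general position every regular
vertex of the free space is simple, and this is our only use of general position. By B\'ezout's theorem a triple of contacts
yields $O(1)$ simple vertices.

For the rest of the paper we fix an open interval $W$ of times, of length $2\pi/3$, and consider only placements with $\theta\in W$.
Four such intervals cover the circle.

Suppose a placement makes two contacts $O$ and $O'$ {\em transversally}, meaning that their lines are not parallel. The two contacts and the time determine the
placement. To {\em slide along $O$} is to translate the obstacles parallel to the line of $O$, in the direction that points to
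the inner side of the line of $O'$, for as long as $O$ is made. The slide has {\em sign} $+$ if this direction is the counterclockwise
tangent direction of $B$, and sign $-$ otherwise. Equivalently, the sign is $+$ if the normal of $O'$ lies less than $\pi$ clockwise of the normal of $O$.
The slide ends when a certain corner reaches a certain vertex of $B$. These are the {\em pivot corner} and the {\em pivot vertex}, and they depend only on
$O$ and the sign. We say that $O'$ {\em blocks} $O$ if no placement strictly between the start and the end of the slide is free.

Take the lines of $O'$ and $O$ as the first and second axes of an oblique coordinate system in which $B$ lies in the positive quadrant. Let $z=(0,Z)$ and
$z'=(Z',0)$ be the pivot vertices of the slides along $O$ and $O'$, and let $s,s'>0$ be their lengths. One of the two contacts, taken in the role of $O$, satisfies
\begin{equation}\label{eq:short}
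sZ'\le s'Z.
\end{equation}

\begin{lemma}[Leven and Sharir \cite{LS87}]\label{lem:LS}
If (\ref{eq:short}) holds then $O'$ blocks $O$.
\end{lemma}

\begin{proof}
We first show that $s\le Z$. If $s>Z$ then (\ref{eq:short}) gives $s'>Z'$. Both contacts are then wall contacts and both walls contain the origin, which is impossible.

Now slide by $y$, where $0<y<s$. The open segment $zz'$ has a point $(x,y)$, where $x=Z'(1-y/Z)$, and (\ref{eq:short}) gives $Z'-s'<x\le Z'$.
If $O'$ is a wall contact then its wall crosses $zz'$ at this point and so meets the interior of $B$. If $O'$ is a corner contact then its corner is at
$(Z'-s',y)$, where $Z'-s'>0$. This point is interior to the triangle with vertices $z$, $(Z'-s',0)$, and $z'$, which lies in $B$.
\end{proof}

\begin{definition}
A {\em track} consists of a contact $O$, the {\em host}, a contact $O'$, the {\em guest}, and an open subinterval of $W$. At each time in the interval some placement must
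make $O$ and $O'$ transversally, with $O'$ blocking $O$. These placements {\em lie on} the track. The sign of the track is the sign of the slide along $O$.
\end{definition}

For each ordered pair $(O,O')$, consider the times at which the two contacts can be made transversally and (\ref{eq:short}) holds.
This set is semialgebraic of constant complexity, so its interior consists of $O(1)$ intervals. These define the {\em short} tracks. Outside
finitely many times, every placement that makes two contacts transversally lies on a short track for that pair. We define {\em long} tracks in
Section~\ref{sect:long}. For now, suppose we have any finite ordered list of tracks that includes the short ones.

Take a simple vertex with time $\theta_0$ and a transversal pair among its contacts. The nearby placements making this pair form a curve parametrized by time, along which
the third signed distance has nonzero derivative. So, for small $\eta>0$, the point of the curve at one of the times $\theta_0\pm\eta$ is free and regular and makes exactly
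two contacts. We call this point a {\em sample}. We use the same $\eta$ throughout, small enough that all samples are distinct and that the times of simple vertices are equal or
more than $3\eta$ apart. Our constructions have finitely many exceptional times that do not depend on $\eta$, and we choose $\eta$ so that the samples avoid them.

Assign each sample to the first track of the list on which it lies. For a contact $O$ and a sign, take the samples assigned to tracks with that host and sign, sort them by
time, and write down their tracks. We call this sequence a {\em transcript}. Two of its samples never have the same time, since one would be reached by sliding from the other and
would not be free. A {\em run} of a sequence is a maximal block of consecutive equal symbols. The {\em span} of a set of samples is the smallest interval containing their times.

\begin{lemma}\label{lem:reduction}
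If the transcripts have $R$ runs in total then there are $O(R+k^2n^2)$ simple vertices with time in $W$.
\end{lemma}

\begin{proof}
Call the times of simple vertices {\em critical}. A run is {\em current} at a critical time $\theta_0$ if its span meets $[\theta_0-\eta,\theta_0+\eta]$.
Such a span contains an end of this interval, so at most two runs of any transcript are current at $\theta_0$.

The three contact lines of a simple vertex are not all parallel, by linear independence. The vertex therefore has two or three samples, and their runs are current at its time.
Suppose first that one contact is the host of two of the samples, or that there are three samples and the host-guest relation is cyclic. Select the two runs with a common host in the
first case and all three runs in the second. Let $\theta_0$ be the earliest critical time at which all selected runs are current. For one of them, say with host $O$ and guest $O'$,
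this is the earliest critical time at which it is current, so this run determines $\theta_0$. The third contact is the guest of one of the at most eight runs that are current at $\theta_0$ and have
host $O$ or $O'$. Hence there are $O(R)$ such vertices.

In the remaining case two contacts $O,O'$ have parallel lines and the third is the guest of a current run hosted by $O$ or $O'$. A given pair $O,O'$ can be made with parallel lines at
only $O(1)$ times. For a corner contact and a wall contact this follows from parallelism. For two contacts of the same kind, the vector between the two distinct corners, or the two distinct
vertices, must have a prescribed component along the normal. So the pair leaves $O(1)$ choices for the third contact, and there are $O(k^2n^2)$ such vertices.
\end{proof}

\begin{observation}\label{obs:alt}
Two tracks alternate $O(1)$ times in a transcript. If they alternate as $xyxy$ then their guests are different and some placement lies on both.
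\end{observation}

\begin{proof}
All samples of an alternation, except possibly the first and the last, have times in both tracks. If the guests are equal then these samples lie on both tracks and are all assigned to the same one, so the alternation has length at most three.
Suppose the guests differ. Then such a sample of $x$ strictly precedes the simultaneous placement of $y$ in the direction of sliding. It cannot come later, because it is free, and it cannot coincide
with it, because it makes only two contacts. The displacement between the two placements is a continuous function of time, rational of bounded degree in $\cos\theta$ and $\sin\theta$. It therefore changes
sign $O(1)$ times, and it vanishes between the middle samples of $xyxy$.
\end{proof}

\paragraph{Related Work.}
Blocking, and the case analysis in Lemma~\ref{lem:reduction}, are due to Leven and Sharir \cite{LS87}. In our terms, they use only short tracks and apply the general Davenport-Schinzel bound
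to each transcript. The device of separating the guests according to their features appears in the work of Eom et al.~\cite{ELA20} and Nivasch \cite{Niv25}, as does the observation that
disjoint obstacles touching one vertex give noncrossing curves. We use both in Section~\ref{sect:short}, where the main difficulty is with corners touching one side.

\section{Notation}\label{sect:notation}

We write $\dir(x)$ for the direction of a vector $x$, measured counterclockwise, and $\runs(S)$ for the number of runs of a sequence $S$. The {\em feature} of a track is the feature of $B$
used by its guest.

A sequence is {\em $abab$-free} if it has no subsequence $xyxy$ with $x\ne y$. Let $\lambda_s(N)$ be the maximum number of runs in a sequence on $N$ symbols with no alternating
subsequence of length $s+2$. We need only that $\lambda_2(N)=2N-1$ and that $\lambda_s(N)=O(N\log 2N)$ for fixed $s$; see \cite{SA95}.

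The entries of our sequences are samples, and we often relabel them with other symbols. To {\em cut} a symbol at time $\theta$ is to replace its occurrences after $\theta$ with a
new symbol. Cutting never decreases the number of runs and preserves $abab$-freeness. The following merging lemma is standard; compare Huttenlocher, Kedem, and Kleinberg \cite{HKK92}.

\begin{lemma}\label{lem:merge}
Suppose any two symbols alternate $O(1)$ times in $S$. If the entries of $S$ are partitioned into subsequences $S_1,\ldots,S_t$ then
$\runs(S)=O(\log 2t)\cdot\sum_i\runs(S_i)$.
\end{lemma}

\begin{proof}
We may assume that no $S_i$ is empty, so that $R=\sum_i\runs(S_i)\ge t$. Divide $S$ into $\lceil R/t\rceil$ intervals, each containing at most $t$ entries that begin a run of some $S_i$.
An interval has at most $2t$ distinct symbols and hence $O(t\log 2t)$ runs.
\end{proof}

\section{Bounds on Short Tracks}\label{sect:short}

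\begin{lemma}\label{lem:short}
A subsequence of a transcript that consists of short tracks, $N$ of them distinct, has $O(N\log k)$ runs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:merge} it suffices to prove a bound of $O(N)$ when all the tracks have the same feature. If that feature is a vertex then the subsequence is $abab$-free by
Observation~\ref{obs:alt}, since no placement makes two wall contacts at one vertex. So let the feature be a side $ab$. By reflection we may take the sign to be $+$.

\medskip\noindent{\em The setting.}
Put $ab$ on the horizontal axis, with $a$ to the left of $b$ and $B$ above. Let $z$ be the pivot vertex of the host and $P$ its pivot corner.
The proof of Lemma~\ref{lem:LS} shows that $z$ is above the axis. Let $\Delta\subseteq B$ be the triangle $abz$, with angles $\beta$ at $b$ and $\zeta$ at $z$, and let
\[
h=\min\{|za|,|zb|\}\sin\zeta
\]
be the smaller of its altitudes from $a$ and $b$. Write the direction of sliding as $T=(-\cos\varphi,\sin\varphi)$. The angle $\varphi$ is constant for a corner host and decreases at unit speed
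for a wall host. Let $W'$ be the span of our samples. The line of the host passes through $z$ and supports $B$, so
\[
0<\varphi\le\beta<\pi-\zeta
\]
at each sample, and hence throughout $W'$. Let $d(x)$ be the signed distance of a point $x$ from the line through $z$ with direction $T$, positive on its left. Define
\[
\Omega(\theta)=\{x\in\Delta : d(x)\ge d(b)\}.
\]
This is a triangle $abw$, where $w$ lies on $az$ and $bw$ is parallel to $T$.

For the corner $q$ of a guest let $q(\theta)=z+R_\theta(q-P)$ be its position at the end of the slide. We have $q\ne P$, so $q(\theta)$ circles $z$ counterclockwise. Its {\em shadow} is its projection
along $T$ onto the axis. A sample with guest corner $q$ and time $\theta$ puts $q$ at its shadow, and (\ref{eq:short}) implies $q(\theta)\in\Omega(\theta)$. Moreover:
\begin{itemize}
\item[($*$)] every other guest corner $q'$ with $q'(\theta)\in\Omega(\theta)$ is strictly lower than $q(\theta)$.
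\end{itemize}
Indeed, a point of $\Omega(\theta)$ moving in direction $-T$ stays in $\Omega(\theta)$ until it reaches the axis. If ($*$) failed then the sample would put $q'$ in $B$.

A {\em visit} of $q$ is a maximal subinterval of $W'$ during which $q(\theta)\in\Omega(\theta)$. There are $O(N)$ visits, and each sample belongs to a visit of its guest corner.
A visit has type 1 if it begins at the start of $W'$ or with $q(\theta)$ on the axis. Otherwise it has type 2 if it ends at the end of $W'$ or with $q(\theta)$ on the axis.
The remaining visits have type 3. We will partition the samples into $O(1)$ classes, each of which is $abab$-free when labeled by visits, after $O(N)$ cuts.
Cutting also at the ends of the tracks then shows that each class has $O(N)$ runs when labeled by tracks, and Lemma~\ref{lem:merge} finishes the proof.

Suppose that samples at times $\theta_1<\theta_2<\theta_3<\theta_4$ belong alternately to a visit of $q$ and to a different visit, of $q'$. Then $q\ne q'$. The vector
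$\delta(\theta)=q'(\theta)-q(\theta)$ has constant length $\ell$ and rotates counterclockwise. By ($*$) its vertical component is positive at $\theta_2$ and negative at $\theta_3$. Thus
\[
\delta(\theta^*)=(-\ell,0)\quad\mbox{for some }\theta^*\in(\theta_2,\theta_3).
\]
As $W$ is shorter than $\pi$, the point $q'(\theta)$ is strictly higher than $q(\theta)$ at all earlier times and strictly lower at all later times. Now ($*$) shows that
\begin{equation}\label{eq:stagger}
\mbox{the visit of $q'$ begins after $\theta_1$ and the visit of $q$ ends before $\theta_4$.}
\end{equation}
When the visit of $q'$ begins, $q'(\theta)$ is higher than the point $q(\theta)$ of $\Omega(\theta)$, so this visit does not have type 1. Likewise the visit of $q$ does not have type 2.
We can therefore use type 1 and type 2 as two of the classes.

\medskip\noindent{\em The scale of type 3 visits.}
A point circling $z$ counterclockwise cannot leave $\Omega$ across $az$. So a type 3 visit ends by crossing $bw$ outward, and it begins on $az$ or by crossing $bw$ inward.
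We claim that there is a $\tau\in(0,\pi)$ such that every type 3 visit has length at most $\tau$, and any two that alternate as above satisfy
\begin{equation}\label{eq:narrow}
\ell\tau\le 4\pi h.
\end{equation}

For a corner host take $\tau=\zeta$, which bounds the time a point spends in $\Delta$. Here $\Omega$ is fixed. Let $r=|q-P|$, and let $\psi$ be the angle of $q(\theta)-z$, measured counterclockwise from
the left normal of $T$, so that $d(q(\theta))=r\cos\psi$. An outward crossing of $bw$ has $\psi\ge0$. From such a point the distance to $z$ increases toward $b$, so $r\le|zb|$.
An inward crossing has $\psi\le0$ and gives $r\le|zw|$ in the same way. Hence $r\le|za|$ however the visit begins. If $\zeta\le2\pi/3$ we get $r\tau\le h\zeta/\sin\zeta\le2\pi h$.
If $\zeta>2\pi/3$ then the angles of $\Delta$ at $a$ and $b$ sum to less than $\pi/3$, so $\varphi<\pi/3$ and the ray $za$ has $\psi<0$. The visit then passes through $\psi=0$, where $q(\theta)$ is at depth
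$r\cos\varphi\ge r/2$ below $z$. The altitude from $z$ is now the smallest altitude of $\Delta$, so $r\le2h$ and again $r\tau\le2\pi h$. Since $\ell$ is at most the sum of two such radii, (\ref{eq:narrow}) follows.

For a wall host take $\tau=\min\{\zeta,\pi-\zeta\}\le\frac\pi2\sin\zeta$. This bounds the length of a visit, because $\varphi$ stays in $(0,\pi-\zeta)$. Here $d(q(\theta))$ is constant, while
$d(b)=|zb|\sin(\beta-\varphi)$ is a concave function of time. The inequality $d(b)>d(q(\theta))$ holds just after a type 3 visit, so by concavity it cannot also hold just before. The visit therefore begins on $az$,
and $\ell\le2|za|$. Next let $\varphi^*$ be the value of $\varphi$ at $\theta^*$, and let the visit of $q'$ end at time $\theta^*+t$. Then $t\le\min\{\varphi^*,\zeta\}\le\min\{\varphi^*,\pi-\varphi^*\}\le\frac\pi2\sin\varphi^*$.
During this time $d(b)$ grows from at most $d(q(\theta))$ to $d(q'(\theta))=d(q(\theta))+\ell\sin\varphi^*$, at speed at most $|zb|$. Hence $\ell\le\frac\pi2|zb|$. Together these bounds give $\ell\tau\le\pi h$, proving the claim.

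\medskip\noindent{\em The classes of type 3.}
Classify each moment of a type 3 visit by the quarter of $ab$ that contains the shadow. For a corner host classify it also as {\em early}, if $\psi<-\pi/4$, or {\em late}.
Cut each visit where its class changes and at all multiples of $\tau/100$. This takes $O(1)$ cuts per visit.

Suppose that two of the resulting parts have the same class and alternate at times $\theta_1,\ldots,\theta_4$ as above. Then $\theta_4-\theta_1\le\tau/100$. At $\theta^*$ the two shadows are in the same
quarter, so $\ell\le|ab|/4$. By (\ref{eq:narrow}), $|\delta(\theta_i)-\delta(\theta^*)|<h/4$ for each $i$. Let $\mu_a$ and $\mu_b$ be the barycentric coordinates in $\Delta$ that belong to $a$ and $b$.
Their gradients have norm at most $1/h$, so a displacement by $\pm\delta(\theta_i)$ changes each of them by less than $1/2$. A displacement in direction $(-\cos\gamma,\sin\gamma)$ with $0\le\gamma\le\beta$,
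such as $T$, does not decrease $\mu_a$ and does not increase $\mu_b$.

Suppose first that the quarter is in the left half of $ab$. The sample at $\theta_4$ puts $q'$ at a point $x$ of the axis with $\mu_a(x)\ge1/2$, and puts $q$ at $y=x-\delta(\theta_4)$. So $y$ is above the axis and $\mu_a(y)>0$.
The point $q(\theta_4)$ is reached from $y$ in direction $T$, so it too has $\mu_a>0$. It has therefore not passed the ray $zb$ since time $\theta_3$, and is still in the angle $azb$.
Thus $\mu_b(y)\ge\mu_b(q(\theta_4))\ge0$. It follows that $y\in\Delta$, which contradicts the fact that a sample is free and has only two contacts.

Suppose instead that the quarter is in the right half. The sample at $\theta_1$ puts $q$ at a point $x$ of the axis with $\mu_b(x)\ge1/2$, and puts $q'$ at $y=x+\delta(\theta_1)$. So $y$ is above the axis and $\mu_b(y)>0$.
For a wall host we have $\theta^*-\theta_1<\beta$, so $\mu_a(y)\ge\mu_a(x)$ and $y\in\Delta$, a contradiction. For a corner host the class is not early, since the visit of $q$ cannot end while $\psi<0$ and would
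last beyond $\theta_4$, contrary to (\ref{eq:stagger}). So the class is late, $q'(\theta_1)$ has $|\psi|\le\pi/2$, and $d(y)\ge0$. At time $\theta^*$ the point $q'(\theta^*)$ is to the left of the directed line from $q(\theta^*)$ to $z$.
The corners $q,q',P$ move rigidly, so $y$ is to the left of the directed line from $x$ to the contact point $p$ of the host. We have now shown that $y$ is on the inner side of all four edges of the convex
quadrilateral $axpz\subseteq B$. This is again a contradiction.
\end{proof}

\section{Bounds on Long Tracks}\label{sect:long}

Lemmas~\ref{lem:reduction} and~\ref{lem:short} give a bound of $O(k^2n^2\log k)$. Sharper estimates of $\lambda_s$ would shrink the last factor but would not remove it, because we merge $2k$ sequences
separately for each host. We now build tracks for which the hosts $(p,f)$ can be analyzed together as $f$ ranges over many consecutive sides.

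We begin with two geometric lemmas. Choose an upward direction for which no side of $B$ is horizontal, and let $g$ be the lowest vertex. The {\em right chain} is the part of $\partial B$ going counterclockwise from $g$ to the
highest vertex. Its chords are directed upward, so they have directions in $(0,\pi)$. A chord {\em leans left} if its direction exceeds $\pi/2$ and {\em leans right} if its direction is less than $\pi/2$.
The first lemma is in the spirit of the argument of Bra\ss{} and Pach \cite{BP01} on repeated distances in convex polygons.

\begin{lemma}\label{lem:monotone}
Consider the chords of the right chain with a given positive length. Among those that do not lean right, no two have the same lower end, and the lower end moves monotonically as the direction increases.
Among those that do not lean left, the same holds for the upper end.
\end{lemma}

\begin{proof}
Let $q_1p_1$ and $q_2p_2$ be distinct chords with directions $c_1,c_2\in[\pi/2,\pi)$, and with $q_1$ not above $q_2$. If $p_1$ is not above $p_2$ then $c_1\le c_2$ by convexity. If $p_1$ is above $p_2$ then the first chord
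has the greater vertical extent, so $c_1<c_2$. This proves monotonicity. If $q_1=q_2$ and $p_1$ is below $p_2$, the first argument gives $c_1\le c_2$ and the second gives $c_2<c_1$, which is impossible.
The last statement follows by reflection.
\end{proof}

Suppose a contact is made and its normal points to the right, that is, has positive horizontal component. Its {\em anchor} $E$ is the corner, for a corner contact, and the upper endpoint of the wall, for a wall contact.
The next lemma shows that a single direction, that of $p-E$, can certify that a long slide is blocked.

\begin{lemma}\label{lem:cone}
Let a contact be made with normal pointing to the right, contact point $q$, and anchor $E$. Let $p$ be a point of the right chain that is above $q$ and off the contact line. Let $p'$ be a point of the chain above $p$ and below the
highest vertex, and put $s=p'-p$. If the obstacle of the contact, translated by $s$, misses the interior of $B$, then $p-E$ is a nonnegative combination of $p-g$ and $p'-g$.
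\end{lemma}

\begin{proof}
Let $t$ be the upward unit vector of the contact line. By convexity,
\[
\dir(q-g)\le\dir(t)<\dir(p-q)\le\dir(p'-q)\le\dir(s).
\]
Here and below, statements about $q-g$ or the line $gq$ are omitted if $q=g$. We claim that $q,p,p'$ are not collinear, that $E+s$ is strictly to the left of the directed lines $gq$ and $qp'$, and that $E$ is not to the left of the directed line $gp$.

For a corner contact $E=q$ is interior to a side whose line misses $p$. So $q,p,p'$ are not collinear, and the rest of the claim follows from the displayed inequalities.

For a wall contact, the translated contact line strictly separates $q$ from $p'$, so it crosses the open segment $qp'$ at a point $y$. The displayed inequalities give $y=q+s+\kappa t$ with $\kappa\ge0$.
The translated wall contains $q+s$. It does not contain $y$, or else it would meet the interior of $B$. Hence $\kappa>0$, the points $q,p,p'$ are not collinear, and $y$ is interior to $B$.
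It follows that $E+s$ lies strictly between $q+s$ and $y$, and so is strictly to the left of $gq$ and $qp'$. Also $E$ lies between $q$ and $y-s$, and hence in the convex hull of $q$, $q-s$, and $p$.
None of these three points is to the left of $gp$. This proves the claim.

The point $E+s$ is not interior to $B$, so it is not interior to the triangle $gqp'$. By the claim it is therefore not to the right of $gp'$. Using $p'-(E+s)=p-E$ we obtain
\[
\det(p-g,\,p-E)\ge0,\qquad \det(p-E,\,p'-g)\ge0,\qquad \det(p-g,\,p'-g)>0,
\]
and the lemma follows from Cramer's rule.
\end{proof}

Fix an integer $\rho\ge2$ with $\rho^3\le k$, called the {\em scale}. Choose a nonempty centrally symmetric set of $O(\rho)$ directions, the {\em dividers}, none of them normal to a side, so that each open
{\em sector} between consecutive dividers contains the normals of $O(k/\rho)$ sides. The sides with normals in one sector form a chain. Split each such chain into at most $\rho$ {\em blocks} of $O(k/\rho^2)$ consecutive sides.
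There are $O(\rho^2)$ blocks, each regarded as a connected subset of $\partial B$.

We describe the long tracks of sign $+$. Those of sign $-$ are defined in the mirror image, with the same dividers and blocks. For a block $I$, take the counterclockwise end of its sector as the upward direction.
Then $I$ lies on the right chain. Let $K_I$ be the closed cone spanned by the vectors from $g$ to the points of $I$.

\begin{definition}\label{def:adm}
A placement, free or not, is {\em admissible} for a corner $p$, a block $I$, and a contact $O'$ if the following hold.
\begin{enumerate}
\item[(A1)] The corner $p$ lies on $I$ and is not at an end of $I$.
\item[(A2)] The contact $O'$ is made, its normal points to the right, its contact point $q$ is below $p$, and its contact line misses $p$.
\item[(A3)] If $O'$ is a corner contact then the chord $qp$ leans left and is not perpendicular to the contact line.
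\item[(A4)] The vector $p-E$ is not in $K_I$, where $E$ is the anchor of $O'$.
\end{enumerate}
\end{definition}

The distance $D(\theta)$ from $p$ to the contact line of $O'$ depends only on the time. It is constant for a wall contact and has the form $c_1\cos\theta+c_2\sin\theta$ for a corner contact. Above the feature of $O'$, the distance from the
contact line increases strictly along the right chain. So for given $p,I,O'$ there is at most one admissible placement at each time. It varies continuously, and the times at which it exists form a finite union of open intervals.
We call these intervals {\em arcs}. For an arc $x$ let $\sigma_x(\theta)$ be the height of $p$ in the admissible placement.

For given $p$ and $O'$, the corner $p$ can be at a given vertex of $B$ at no more than two times in the closures of these arcs, because this equates a nonzero sinusoid to a constant. Break each arc at the times when $p$ is at a vertex,
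and discard its first and last pieces. On each remaining piece $p$ stays on one side $f$ of $I$. By (A4) and Lemma~\ref{lem:cone} the piece is a track with host $(p,f)$, guest $O'$, and sign $+$.
These are the {\em long tracks of scale $\rho$}, and each pair of contacts has $O(1)$ of them. If $O'$ is a corner contact then (A3) makes $D$, and hence $\sigma_x$, strictly monotone on each arc.
In that case each long track is {\em rising} or {\em falling}, and carries $p$ from one end of $f$ to the other.

\begin{lemma}\label{lem:arcs}
For a corner $p$, a block $I$, and an obstacle $Q$, the contacts involving $Q$ have $O(k)$ arcs in total.
\end{lemma}

\begin{proof}
There are $O(k)$ such contacts. Unless an arc begins at the start of $W$, the limiting placement at its beginning fails to be admissible. This can happen in three ways.

First, a condition that depends only on the time may fail. These conditions are (A3), (A4), and the two restrictions on the normal of a wall. This happens $O(1)$ times per contact.
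Second, $p$ may be at an end of $I$, or on the contact line, in which case it is at the top of the feature of $O'$. This also happens $O(1)$ times per contact.

Otherwise a corner $q$, which is $Q$ itself or an endpoint of $Q$, is at a vertex $v$ of the right chain below $p$. Here $v$ is the feature of $O'$ or an end of that feature. If the chord $qp$ does not lean right then,
by Lemma~\ref{lem:monotone}, $q$ and $v$ determine it and so determine the time. This gives $O(1)$ events per contact. If the chord leans right then $Q$ is a wall, by (A3). Fix the endpoint $q$ and list these events in order of time.
The position of $p$ moves monotonically, by Lemma~\ref{lem:monotone}. So does $v$, which is the extreme vertex in the direction of the wall's normal. Thus $O(k)$ combinations of $v$ and the feature containing $p$ occur.
Each accounts for at most two events, since $p$ lies on a fixed circle around $v$.
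\end{proof}

We say that a pair of contacts {\em escapes} scale $\rho$ if some sample making this pair lies on no long track of scale $\rho$.

\begin{lemma}\label{lem:escape}
The number of pairs that escape scale $\rho$ is $O(k^2n^2/\rho)$.
\end{lemma}

\begin{proof}
Fix two obstacles. We show that they give $O(k^2/\rho)$ escaping pairs. If both are walls then the time determines both vertices, and these change $O(k)$ times in $W$, so only $O(k)$ pairs occur at all.
Assume now that at least one is a corner, and consider a sample that lies on no long track of this scale. Name its contacts $O,O'$ so that their normals have directions $\nu,\nu'$ with $\nu-\pi<\nu'<\nu$.

If there is no divider in $(\nu,\nu'+\pi)$ then the two normals lie in opposite sectors. A sector contains normals of $O(k/\rho)$ features, so this case accounts for $O(\rho)\cdot O(k/\rho)^2=O(k^2/\rho)$ pairs.

Otherwise let $u\le u'$ be the first and last dividers in $(\nu,\nu'+\pi)$. If $O$ is a corner contact then $u$ is the upward direction of its block for sign $+$, and (A1) and (A2) hold with $O'$ as the guest.
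If $O'$ is a corner contact then $u'-\pi$ is the upward direction of its block for sign $-$, and (A1) and (A2) hold with $O$ as the guest. If one of the two is a wall contact then (A3) is vacuous.
If both are corner contacts, let $c\in[\nu'+\pi/2,\nu+\pi/2]$ be the direction from the contact point of $O'$ to that of $O$. Apart from exceptional times, (A3) holds with host $O$ when $c>u$, and with host $O'$ when $c<u'$.
Since $u\le u'$, one of these applies. In every case, then, the sample satisfies (A1)--(A3) for some corner $p$, block $I$, and sign.

Suppose (A4) fails. Fix $p$, the sign, and the sector of $I$, for which there are $O(\rho)$ choices, and list the samples in question by time. The feature of the guest moves monotonically along the right chain.
This follows from Lemma~\ref{lem:monotone} for a corner and from the rotation of the normal for a wall. The block $I$ also moves monotonically, because $K_I$ contains the rotating vector $p-E$ and the cones of
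successive blocks follow one another around $g$. So $O(k+\rho)=O(k)$ combinations of a block and a guest feature occur, and each accounts for $O(k/\rho^2)$ pairs. The total over all choices is $O(k^2/\rho)$.

If (A4) holds then the sample is admissible, so it belongs to a discarded piece of an arc. Each piece accounts for one pair. By Lemma~\ref{lem:arcs} there are $O(\rho^2k)=O(k^2/\rho)$ discarded pieces.
\end{proof}

The next lemma is where the saving occurs. It merges $m$ features at an additive cost, and this cost is paid once for a whole block of hosts.

\begin{lemma}\label{lem:block}
Fix a scale, a sign, a corner $p$, a block $I$, and a set $G$ of at most $m$ features, all sides or all vertices. Let $A$ be the number of arcs for $p$ and $I$ with features in $G$.
Let $V$ list, in order of time, the tracks of all samples assigned to long tracks from these arcs. If $M$ distinct tracks occur in $V$ then $\runs(V)=O(M+mA)$.
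\end{lemma}

\begin{proof}
Take the sign to be $+$. We write $\sigma_x$ also when $x$ is part of an arc. If a sample at time $\theta$ belongs to the arc $x$, and a different arc $y$ contains $\theta$, then
\begin{equation}\label{eq:lowest}
\sigma_x(\theta)<\sigma_y(\theta).
\end{equation}
Indeed, the reverse strict inequality would make the sample nonfree, by (A4) and Lemma~\ref{lem:cone}, and equality would give it a third contact. In particular the samples of $V$ have distinct times.
If two tracks alternate as $xyxy$ then, by (\ref{eq:lowest}), their heights agree at a time between the middle samples, so they have the same host. By Observation~\ref{obs:alt}, any two tracks thus alternate $O(1)$ times in $V$.

\medskip\noindent{\em One feature at a time.}
For $F\in G$ let $V_F$ be the subsequence with feature $F$. We show that $\sum_F\runs(V_F)=O(M+A)$.

Suppose $F$ is a vertex. If $V_F$ is relabeled by arcs then it is $abab$-free, since equal heights would give a placement making two wall contacts at $F$. Call the runs of this relabeled sequence {\em bouts}.
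There are at most $2A$ bouts over all $F$. Within a bout the track can only change to a later track of the same arc, and each track is entered in this way at most once. Hence $\sum_F\runs(V_F)\le2A+M$.

Suppose $F$ is a side. Tracks with different guests on $F$ have equal heights at most once, since at such a time the vector between the two guest corners is parallel to $F$.
Let two falling tracks $x,y$ alternate at times $\theta_1<\theta_2<\theta_3<\theta_4$. They overlap in time and have the same host $(p,f)$, so their guests differ. By (\ref{eq:lowest}), $\sigma_x-\sigma_y$ is positive at $\theta_2$ and negative at $\theta_3$.
If the track $y$ contains $\theta_1$ then $\sigma_x-\sigma_y$ is negative at $\theta_1$. If not, it is negative at the beginning of $y$, when $y$ has $p$ at the top of $f$. Either way there are two zeros, which is impossible.
So the falling tracks form an $abab$-free subsequence of $V_F$. The same argument with time reversed applies to the rising tracks. Lemma~\ref{lem:merge} now gives $\sum_F\runs(V_F)=O(M)$.

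\medskip\noindent{\em The cuts.}
Relabel $V$ by giving each run of each $V_F$ its own symbol. There are $O(M+A)$ symbols. Symbols with the same feature have disjoint spans, so any time lies in at most $m$ spans.
At each of the $2A$ endpoints of arcs, cut every symbol whose span contains it. This takes at most $2mA$ cuts.

If $G$ consists of vertices we make some further cuts. Take two bouts, with different vertices $v,v'$, whose spans intersect. There are at most $2mA$ such pairs, since fewer than $m$ other bouts are under way when a bout begins.
Let $\nu(\theta),\nu'(\theta)$ be the unit normals of their walls and let $D,D'$ be the distances from $p$ to the lines of these walls. If $p$ is placed at $\gamma$ then both vertices lie on their lines exactly when
\begin{equation}\label{eq:walls}
\langle v-\gamma,\nu(\theta)\rangle=D\qquad\mbox{and}\qquad\langle v'-\gamma,\nu'(\theta)\rangle=D'.
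\end{equation}
If the walls are parallel, this system forces $\langle v-v',\nu(\theta)\rangle$ to equal a constant and so is solvable at no more than two times. If they are not parallel it has a unique solution $\gamma(\theta)$, whose coordinates are
trigonometric polynomials of degree at most 2. In this case call a time {\em special} for the pair if it is an isolated zero of a coordinate of $\gamma'$ or of $\det(\gamma',\gamma'')$. There are $O(1)$ special times.
On an interval with no special time, $\gamma$ is constant or moves monotonically along a graph that is straight, strictly convex, or strictly concave. Therefore, if $\gamma$ is on some line at three times of such an interval,
it is on that line throughout. At each special time we cut the at most two symbols with features $v,v'$ whose spans contain it. This takes $O(mA)$ cuts in all.

\medskip\noindent{\em No alternation survives.}
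There are now $O(M+mA)$ symbols, each belonging to one track, so it remains to show that the sequence is $abab$-free. Suppose $x,y$ alternate at times $\theta_1<\theta_2<\theta_3<\theta_4$. Their features are different.
Their spans cover $[\theta_1,\theta_4]$, so this interval contains no endpoint of an arc and lies within both of their arcs. By (\ref{eq:lowest}), $\sigma_x-\sigma_y$ has a zero in each of $(\theta_1,\theta_2)$, $(\theta_2,\theta_3)$, and $(\theta_3,\theta_4)$.
The two tracks have the same host $(p,f)$, and each zero lies in one of them. So at three different times there is a placement that puts $p$ on $f$ and makes both guest contacts.

If the guests are corner contacts then, for each of them, the position of $p$ along the line of $f$ that puts the guest corner on the line of its side has the form $c_0+c_1\cos\theta+c_2\sin\theta$.
Two such functions that agree three times are identical. This gives $\sigma_x(\theta_2)=\sigma_y(\theta_2)$, contrary to (\ref{eq:lowest}).

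If the guests are wall contacts then (\ref{eq:walls}) is solvable three times, so the walls are not parallel. The bouts of $x$ and $y$ have intersecting spans, so $[\theta_1,\theta_4]$ contains none of their special times.
The curve $\gamma$ is on the line of $f$ at three times of this interval, and hence also at $\theta_2$. At that time each equation of (\ref{eq:walls}) has just one solution on this line, by transversality.
Again $\sigma_x(\theta_2)=\sigma_y(\theta_2)$, contrary to (\ref{eq:lowest}).
\end{proof}

\section{Upper Bounds on the Free Space}\label{sect:main}

\begin{theorem}\label{thm:main}
A convex $k$-gon translating and rotating among polygonal obstacles with $n$ corners has $O(k^2n^2)$ simple vertices in its free space.
Consequently, in general position the free space has $O(k^2n^2)$ vertices.
\end{theorem}

\begin{proof}
We use the scales $\rho_i=2^{2^i}$, for all $i\ge0$ with $\rho_i^3\le k$. Our list of tracks consists of the long tracks of scale $\rho_0$, then those of scale $\rho_1$, and so on, and finally the short tracks.
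By Lemma~\ref{lem:reduction} it suffices to show that the transcripts have $O(k^2n^2)$ runs.

Let $R_i$ be the total number of runs when each transcript is restricted to scale $\rho=\rho_i$. If $i\ge1$ and a sample is assigned to this scale then its pair of contacts escapes scale $\rho_{i-1}=\sqrt\rho$.
By Lemma~\ref{lem:escape}, $O(k^2n^2/\sqrt\rho)$ tracks of scale $\rho$ receive a sample. The same bound is trivial for $i=0$. By Lemma~\ref{lem:arcs} there are $O(\rho^2kn^2)$ arcs of scale $\rho$.

Partition the sides of $B$, and separately its vertices, into $O(\rho^3)$ groups of size at most $m=\lceil k/\rho^3\rceil$. Restrict the transcripts further to one group at a time. For a fixed corner $p$, block $I$, sign, and group, the
restricted transcripts of the hosts $(p,f)$ with $f$ in $I$ partition the sequence $V$ of Lemma~\ref{lem:block}. They use disjoint sets of symbols, so together they have at most $\runs(V)$ runs.
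We sum the bound of Lemma~\ref{lem:block} and then merge the groups within each transcript by Lemma~\ref{lem:merge}. This gives
\[
R_i=O(\log\rho)\cdot O\!\left(\frac{k^2n^2}{\sqrt\rho}+\frac{k}{\rho^3}\cdot\rho^2kn^2\right)=O\!\left(k^2n^2\,\frac{\log\rho_i}{\sqrt{\rho_i}}\right).
\]

Next we merge the scales two sequences at a time, starting from the largest scale. Each merge costs an absolute constant factor $C$, by Lemma~\ref{lem:merge}, and scale $\rho_i$ takes part in at most $i+1$ merges.
Restricted to long tracks, the transcripts therefore have at most
\[
\sum_i C^{i+1}R_i=O(k^2n^2)\sum_{i\ge0}\frac{(2C)^{i}}{2^{2^{i-1}}}=O(k^2n^2)
\]
runs.

A sample is assigned to a short track only if its pair escapes the largest scale, which exceeds $k^{1/6}$. So $O(k^{11/6}n^2)$ short tracks receive a sample. (If there is no scale then $k<8$ and this is trivial.)
By Lemma~\ref{lem:short} the transcripts restricted to short tracks have $O(k^{11/6}n^2\log k)=O(k^2n^2)$ runs. One more application of Lemma~\ref{lem:merge} merges the long tracks with the short ones.

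Summing over four windows $W$ bounds the number of simple vertices. The irregular vertices were counted in Section~\ref{sect:reduction}.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Together with the construction of Leven and Sharir \cite{LS87}, Theorem~\ref{thm:main} shows that the worst-case number of vertices of the free space of a convex polygon is $\Theta(k^2n^2)$.
We have not shown that every individual transcript has $O(kn)$ runs. The bound holds on average, because the events that let two guests alternate can be charged to a whole block of sides.

Our result is combinatorial. The algorithm of Agarwal et al.~\cite{AAS99} constructs the free space in $O(kn\lambda_6(kn)\log kn)$ expected time, and it is natural to ask for a running time of $O(k^2n^2\log kn)$.
It would also be interesting to know whether the method extends to placements with four contacts when $B$ may be scaled, the setting of \cite{CK93,ELA20}.

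\end{document}
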